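\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Almost all binary sequences embed into critical site percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study percolation of words at the critical point. Let $G$ be a quasi-transitive graph with site percolation threshold $p_c<1/2$, for instance $\ZZ^d$ with $d\geq3$. We prove that at $p=p_c$, a sequence of i.i.d.\ binary digits, with any density of $1$s in $(0,1)$, can almost surely be read along a self-avoiding path. The parameters $p$ with this property then form exactly the closed interval $[p_c,1-p_c]$. We prove the same statement at $p=p_c=1/2$ for planar Voronoi percolation and for the square lattice with random diagonals. For all these graphs, this solves a problem of Hil\'ario, de Lima, Nolin and Sidoravicius. The case of the triangular lattice is a 1998 theorem of Kesten, Sidoravicius and Zhang.
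\end{abstract}

\section{Introduction}

\noindent{\bf 1.1. Statement of the results.}
Let $G=(V,E)$ be an infinite, connected, locally finite graph. Under $\PP_p$, the vertices receive independent \emph{colours} $\omega_v\in\{0,1\}$, with $\PP_p(\omega_v=1)=p$. We write $p_c=p_c(G)$ for the threshold above which the $1$s percolate. A sequence $\xi\in\Xi:=\{0,1\}^{\mathbb N}$ \emph{can be embedded} in $\omega$ if some self-avoiding path $v_0,v_1,\dots$ satisfies $\omega_{v_i}=\xi_i$ for all $i\geq1$. Let $S_\infty=S_\infty(\omega)$ be the set of such sequences, and let $\nu_\mu$ be the product measure on $\Xi$ with density $\mu$ of $1$s.

\begin{definition}
\emph{Almost all sequences can be embedded at $p$} if
\[
\PP_p\big(\nu_\mu(S_\infty)=1\big)=1\qquad\text{for every }\mu\in(0,1).
\]
When $G$ is random, $\PP_p$ includes the randomness of $G$.
\end{definition}

A coupling of Wierman \cite{W} shows that a fixed sequence is at least as easy to embed as the harder of the two constant sequences. On a quasi-transitive graph, almost all sequences can therefore be embedded when $p_c<p<1-p_c$. At $p=p_c$ this argument is useless unless there is an infinite critical cluster. Benjamini and Kesten \cite{BK} asked what happens on the critical triangular lattice, and Kesten, Sidoravicius and Zhang found the answer.

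\begin{theorem}[\cite{KSZ1}]\label{thm:KSZ}
On the triangular lattice, almost all sequences can be embedded at $p=1/2$.
\end{theorem}

De Lima and Sidoravicius conjectured that the same holds at $p=p_c$ and $p=1-p_c$ on bounded degree graphs with $p_c\leq1/2$. This is part II\,b) of the classification conjecture in the paper \cite{HLNS} of Hil\'ario, de Lima, Nolin and Sidoravicius. Open problem~2 there asks for a proof, and singles out two planar models to which the method of \cite{KSZ1} does not apply. We settle the conjecture for all quasi-transitive graphs with $p_c<1/2$, and for both planar models.

\begin{theorem}\label{thm:main}
Let $G$ be quasi-transitive with $p_c<1/2$; for example, $G=\ZZ^d$ with $d\geq3$. Then almost all sequences can be embedded at $p$ if and only if
\[
p_c\leq p\leq 1-p_c .
\]
\end{theorem}

\begin{theorem}\label{thm:planar}
Let $G$ be either the adjacency graph of the planar Poisson--Voronoi tessellation, or the graph obtained from $\ZZ^2$ by adding one diagonal to each face, chosen by independent fair coins. Then almost all sequences can be embedded at $p=1/2$.
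\end{theorem}

\noindent\emph{Remark 1.} Both graphs in Theorem~\ref{thm:planar} have $p_c=1/2$ and no infinite critical cluster \cite{BR,R}. There is also no infinite critical cluster on nonamenable Cayley graphs \cite{BLPS} or, by the recent preprint \cite{O}, on $\ZZ^3$. In these cases $(1,1,\dots)$ cannot be embedded at $p_c$, but it can once an arbitrarily small density of its digits is flipped at random. These facts are not used below.

\medskip
\noindent\emph{Remark 2.} When $p_c=1/2$, some assumption on the geometry is necessary. On the $3$-regular tree at $p=1/2$, the vertices reached by reading a fixed sequence form a critical branching process, so that sequence almost surely cannot be embedded.

\medskip
\noindent{\bf 1.2. Comments and open problems.}
In the open interval $(p_c,1-p_c)$ one can ask for more, namely $S_\infty=\Xi$. This was proved in \cite{BK} for $\ZZ^d$ with $d\geq10$ and $p=1/2$, and in \cite{KSZ2} for the close-packed square lattice. After the partial result of \cite{HLNS} on sequences with long runs, Nolin, Tassion and Teixeira \cite{NTT} proved it on $\ZZ^d$ for all $d\geq3$. Long-range models are treated in \cite{CG,GLS}. For $p\leq p_c$, it is noted in \cite{HLNS} that the multiscale theorem of Kesten, Sidoravicius and Vares \cite{KSV} handles small enough $\mu$. To our knowledge, Theorem~\ref{thm:KSZ} was the only result at a critical point that covers every $\mu$.

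At $p=p_c<1/2$, each $0$ in $\xi$ gives the path an advantage over critical percolation. But $\xi$ contains arbitrarily long runs of $1$s, and these affect all paths at the same time. We deal with them by asking for very little help from the $0$s. First, we find an infinite path which is open except at a very sparse set of sprinkled vertices. This step combines the revealment inequality of Schramm and Steif \cite{SS} with a monotone potential of the kind used by Aldous \cite{A}. Next, by local modifications in the spirit of Aizenman and Grimmett \cite{AG}, we exchange the sprinkled vertices for small structures which most sequences can cross. Finally, we run Wierman's coupling along a tree that does not depend on $\xi$, and take a union bound along one branch. In the planar case the structures offer routes of many different lengths. We call them outlets, after the devices which adjust lengths in \cite{HLNS}.

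\medskip
\noindent\emph{Open problem 1.} For fixed $\mu\in(0,1)$, can $\nu_\mu$-almost every sequence be embedded in $\ZZ^d$, $d\geq3$, at some $p<p_c$?

\medskip
\noindent\emph{Open problem 2.} Does the conclusion of Theorem~\ref{thm:planar} hold for every quasi-transitive graph with $p_c=1/2$ that is not a tree?

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}

All paths are self-avoiding. The three lemmas of this subsection serve for both theorems.

\begin{lemma}\label{lem:01}
For the graphs of Theorems \ref{thm:main} and \ref{thm:planar} and $p\in(0,1)$, the probability $(\PP_p\otimes\nu_\mu)(\xi\in S_\infty)$ is $0$ or $1$.
\end{lemma}

\begin{proof}
This is the zero-one law of \cite{BK}. By ergodicity, $\PP_p(\xi\in S_\infty)\in\{0,1\}$ for each $\xi$. Changing finitely many digits of $\xi$ does not affect this value, since recolouring finitely many vertices preserves positivity of probabilities. Now apply Kolmogorov's zero-one law.
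\end{proof}

The next lemma is a form of the Schramm--Steif inequality \cite{SS}. We include the proof because our variables are not fair bits.

\begin{lemma}\label{lem:SS}
Let $X=(X_i)$ be a finite family of independent variables, each taking finitely many values. Suppose that the event $A$ is determined by a randomized algorithm which queries each $X_i$ with probability at most $\delta$. Let $\cW$ be a random set of indices, independent of $X$, with $\PP(J\cap\cW=\emptyset)\leq e^{-\varepsilon|J|}$ for all $J$. Then
\[
Y:=\PP\big(A\mid \cW,(X_i)_{i\notin\cW}\big)\qquad\text{satisfies}\qquad \Var Y\leq \delta\,\PP(A)/\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathbf 1_A=\sum_JF_J$ be the orthogonal (Efron--Stein) decomposition. Fix $k\geq1$ and put $g=\sum_{|J|=k}F_J$. Let $\mathcal H$ be the $\sigma$-field generated by the run of the algorithm, and let $Q$ be the queried set. Given $\mathcal H$, the unqueried variables keep their law, and each term of $g$ with $J\cap Q\neq\emptyset$ depends on fewer than $k$ of them. Hence $\Var(g\mid\mathcal H)\geq\sum_{|J|=k,\,J\cap Q=\emptyset}\|F_J\|_2^2$, and so $\|\EE(g\mid\mathcal H)\|_2^2\leq k\delta\|g\|_2^2$. Since $\|g\|_2^2=\EE[\mathbf 1_A\EE(g\mid\mathcal H)]$, Cauchy--Schwarz gives $\|g\|_2^2\leq k\delta\PP(A)$. Finally $Y=\sum_{J\cap\cW=\emptyset}F_J$, so that
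\[
\Var Y\leq\delta\PP(A)\sum_{k\geq1}ke^{-\varepsilon k}\leq\delta\PP(A)/\varepsilon^2.\qedhere
\]
\end{proof}

Lemma~\ref{lem:SS} will show that a connection can be created by changing the variables in $\cW$. The next lemma bounds the number of changes.

Consider a finite directed graph with edge lengths in $[0,\infty]$. Certain disjoint sets of edges are called \emph{blocks}. The lengths are deterministic outside the blocks, and independent from block to block. Fix $s\geq0$ and vertex sets $S,S'$. A \emph{move} consists in following a path of length at most $s$ and then, optionally, making a \emph{jump} from the tail of an edge in some block to the head of any edge in the same block.

\begin{lemma}\label{lem:moves}
Suppose that a path of length at most $s$ from $S$ to $S'$ exists with probability $y>0$. Then the least number $N$ of moves leading from $S$ to $S'$ satisfies
\[
\EE N\leq4+4\log_2(1/y).
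\]
\end{lemma}

\begin{proof}
For $U\supset S$, let $N(U)$ be the least number of moves from $U$ to $S'$, and put $g(U)=\EE N(U)$. The function $g$ is non-increasing. It is finite because $y>0$ and a jump can replace any edge of a block. An optimal sequence of moves need not re-enter $U$. Thus $N(U)$ does not depend on the lengths in any block whose heads all lie in $U$.

Reveal the blocks one at a time, as follows. At step $t\geq1$, let $B_t$ be the set of vertices within length $s$ of $S$ using only deterministic and revealed edges. Let $U_t$ consist of $B_t$ and the heads of all revealed blocks, and let $\mathcal F_t$ be the information so far. Then reveal a new block having a tail in $B_t$. When none is left, $B_t$ is the true ball of radius $s$ around $S$, and we stop. Put $U_0=S$ and write $U_\infty$ for the final set.

Whatever the lengths in the blocks, each vertex of $U_{t+1}$ can be reached from $U_t$ in two moves: a jump in the newly revealed block, and a path of deterministic edges. Hence $D_t:=g(S)-g(U_t)$ has increments in $[0,2]$. For the actual lengths, each vertex of $U_\infty$ is one move away from $S$, so $N(U_t)\leq1+N(U_\infty)$. As $g(U_t)=\EE[N(U_t)\mid\mathcal F_t]$, this gives
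\[
\EE[D_\infty-D_t\mid\mathcal F_t]\leq1 .
\]
Markov's inequality at the first time when $D_t\geq4k$ yields $\PP(D_\infty\geq4k+4)\leq\frac12\PP(D_\infty\geq4k)$. If $S'$ is within length $s$ of $S$, then $D_\infty=g(S)$. Therefore $y\leq2^{-\lfloor g(S)/4\rfloor}$.
\end{proof}

\subsection{Construction of a cheap path}

For the rest of Section 2, $G$ is as in Theorem~\ref{thm:main}, $\Delta$ is its maximal degree, and $\mu\in(0,1)$ is fixed. Given i.i.d.\ weights $w=(w_v)$ in $[0,\infty]$, the weight of a path is the sum of the weights of its vertices other than the first. Put
\[
f(w,s):=\max_{v\in V}\PP(\text{some infinite path from $v$ has weight at most $s$}).
\]

\begin{lemma}\label{lem:sqrt}
Suppose that the weights take finitely many values and that $f:=f(w,s)\in(0,2^{-50}]$. Let $\cW$ be an independent Bernoulli set of density $\varepsilon\geq f^{1/5}$. For $a\geq0$, let $w'=\min(w,a)$ on $\cW$ and $w'=w$ elsewhere. Then
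\[
f\big(w',\,K(f)(s+a)\big)\geq\sqrt f,\qquad\text{where } K(f):=16+8\log_2(1/f).
\]
\end{lemma}

\begin{proof}
Let $v$ attain the maximum defining $f$. Let $A_n$ be the event that a path of weight at most $s$ leads from $v$ to distance $n$, so that $\PP(A_n)\geq f$. Let $\pi_n$ be the maximum of this probability over all starting vertices. By K\"onig's lemma and quasi-transitivity, $\pi_n\downarrow f$.

To determine $A_n$, pick $r$ uniformly in $\{1,\dots,n\}$ and query the sphere of radius $r$ around $v$. Then keep querying vertices of the ball of radius $n$ adjacent to a queried path which starts on that sphere and whose vertices have total weight at most $s$. Given $r$, a vertex $u$ is queried with probability at most $\pi_{|r-d(v,u)|}$. So Lemma~\ref{lem:SS} applies with $\delta=\frac2n\sum_{r=0}^n\pi_r$, which is at most $3f$ for large $n$. It gives $\EE Y^2\leq4\PP(A_n)^2/\varepsilon^2$, and the Paley--Zygmund inequality yields
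\[
\PP(Y\geq f/2)\geq\varepsilon^2/16 .
\]

Condition on $\cW$ and on the weights outside it. Give each directed edge the weight of its head as length, and let the edges entering each vertex of $\cW$ form a block. If $Y\geq f/2$, then by Lemma~\ref{lem:moves} and Markov's inequality, at most $K(f)$ moves lead from $v$ to distance $n$ with conditional probability at least $1/2$. A move has $w'$-weight at most $s+a$. Since $\varepsilon^2/32\geq\sqrt f$, we conclude by letting $n\to\infty$.
\end{proof}

Let $\kappa\in(0,1/2]$. A \emph{ticket} is a pair $(v,k)$ with $v\in V$ and $k\geq1$. It has \emph{cost} $\mu^k$, and it is \emph{present} with probability $\kappa^k$, independently of everything else.

\begin{lemma}\label{lem:cheap}
Declare the vertices open independently with probability $p_c$. Give weight $0$ to open vertices. Give any other vertex the least cost of a ticket present there, or $\infty$ if there is none. Then there is a vertex $o$ such that, with positive probability, some infinite path from $o$ has weight at most $1/4$.
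\end{lemma}

This is a statement about critical first-passage percolation. On $\ZZ^2$, the exact condition for a finite passage time to infinity is given in \cite{DLW}.

\begin{proof}
First let vertices be open with probability $q>p_c$. Let $w_0$ be $0$ on open vertices and $\infty$ elsewhere, and put $s_0=0$. Write $f_i=f(w_i,s_i)$, so that $f_0>0$. Fix a small $f_*\leq\min(2^{-50},\kappa^5)$. As long as $f_i\leq f_*$, set
\[
k_i=\Big\lfloor\frac{\log f_i}{5\log\kappa}\Big\rfloor,\qquad s_{i+1}=K(f_i)\,(s_i+\mu^{k_i}),
\]
and obtain $w_{i+1}$ from $w_i$ by using the tickets with $k=k_i$. Lemma~\ref{lem:sqrt} gives $f_{i+1}\geq\sqrt{f_i}$. Hence $k_{i+1}\leq k_i/2$, each step uses fresh tickets, and the process stops at some $n$ with $f_n>f_*$.

For $i<n$ we have $n-i\leq1+\log_2k_i$ and $K(f_i)\leq C_\kappa k_i$. Therefore
\[
s_n=\sum_{i<n}\mu^{k_i}\prod_{i\leq l<n}K(f_l)\leq\sum_{k\geq k_*}\mu^k(C_\kappa k)^{1+\log_2k},\qquad k_*:=\Big\lfloor\frac{\log f_*}{5\log\kappa}\Big\rfloor .
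\]
Choose $f_*$, independently of $q$, so that the last sum is at most $1/4$.

Since there are finitely many orbits, some vertex $o$ starts an infinite path of weight at most $1/4$ with probability at least $f_*$, along a sequence $q\downarrow p_c$. For each $m$, the probability of such a path with $m$ steps is continuous in $q$. It is thus at least $f_*$ at $q=p_c$, and K\"onig's lemma finishes the proof.
\end{proof}

\subsection{Replacement argument}

Let $p=p_c<1/2$. Give the vertices independent \emph{states}: \emph{open} with probability $p$, \emph{closed} with probability $p$, and \emph{wall} with probability $1-2p$. Below we fix constants $\eta$ and $\kappa$ depending only on $\Delta,p,\mu$. The vertex $o$ is the one given by Lemma~\ref{lem:cheap} for that $\kappa$.

\begin{definition}
A \emph{corridor} of length $|c|=k\geq1$ is an induced path $c=(x,z_1,\dots,z_k,y)$. Its \emph{interior} is $c^\circ=\{z_1,\dots,z_k\}$, its \emph{lining} is the set of neighbours of $c^\circ$ that are not on $c$, and its \emph{cost} is $\mu^k$. We discard corridors whose interior or lining contains $o$. A corridor is \emph{sealed} if its lining consists of walls.
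\end{definition}

Under $\PP_p$, the interior of $c$ displays the string $1\cdots1$ with probability $p^k$. It displays any other given string with probability at least $p^k+r_k$, where
\[
r_k:=p^{k-1}(1-2p).
\]
To exploit this surplus, give the corridors independent labels $u_c$, uniform on $[0,1]$. Call $c$ \emph{selected} if $u_c\leq\eta^{|c|}$, and \emph{lucky} if $u_c\leq\eta^{|c|}r_{|c|}$. At most $\ell\Delta^{\ell+1}$ corridors of length $\ell$ have a given vertex in their interior. We take $\eta\leq1/(2\Delta)$ small enough that
\begin{equation}\label{eq:eta}
(\Delta+1)k\sum_{\ell\geq k}\ell\Delta^{\ell+1}\eta^\ell\leq\mu^k\qquad\text{for all }k\geq1 .
\end{equation}

Enumerate the tickets as $b_1,b_2,\dots$, and say that the corridor $(x,z_1,\dots,z_k,y)$ \emph{belongs} to the ticket $(z_1,k)$. At stage $n$, the \emph{available} objects are the tickets $b_i$ with $i>n$ and the corridors belonging to $b_1,\dots,b_n$. A \emph{permit} is either an available ticket $(v,k)$ that is present, with support $\{v\}$, or an available corridor $c$ that is sealed and lucky, with support $c^\circ$.

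Let $A_n$ be the event that, at stage $n$, there are an infinite induced path $\gamma$ from $o$ and a set of permits such that:
\begin{itemize}
\item the supports are disjoint subsets of $\gamma$, and they cover all non-open vertices of $\gamma$ other than $o$;
\item the corridors in the set are subpaths of $\gamma$;
\item the total cost is at most $1/4$.
\end{itemize}
We call such a pair a \emph{witness}. Every infinite path contains an infinite induced path with the same origin, so Lemma~\ref{lem:cheap} gives $\PP(A_0)>0$.

\begin{lemma}\label{lem:replace}
One can choose $\eta$ and $\kappa$ so that $\PP(A_n)\geq\PP(A_{n-1})$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $b_n=(v,k)$. Define $A^-$ like $A_n$, but with neither $b_n$ nor its corridors available. Let $\Pi$ be the event that $A^-$ fails but a witness exists once $b_n$ is added as a permit. For $c$ belonging to $b_n$, let $\Pi_c$ be the event that $A^-$ fails, $c$ is sealed, and a witness exists once $c$ is added as a permit. Then
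\begin{equation}\label{eq:gain}
\PP(A_{n-1})=\PP(A^-)+\kappa^k\PP(\Pi),\qquad
\PP(A_n)\geq\PP(A^-)+\eta^kr_k\max_c\PP(\Pi_c).
\end{equation}

On $\Pi$, take a witness with path $\gamma$. It uses $b_n$, so $v=\gamma_i$ for some $i\geq1$. Put $c=(\gamma_{i-1},\dots,\gamma_{i+k})$. Let $c'$ be the corridor of the witness whose interior contains both $\gamma_{i+k-1}$ and $\gamma_{i+k}$; if there is none, take $c'$ empty. Then $\sigma:=c^\circ\cup c'^\circ$ is a segment of $\gamma$ starting at $v$, and every support meeting $\sigma$ is contained in it. Let $D$ consist of $\sigma$ and its neighbours off $\gamma$. Since $\gamma$ is induced, $D$ is determined by $(c,c')$. Modify the configuration as follows.
\begin{itemize}
\item[(i)] Make $v$ closed, $\sigma\setminus\{v\}$ open, and $D\setminus\sigma$ walls. Remove all tickets on $D$, and make unlucky all corridors whose interior meets $D$.
\item[(ii)] Make unlucky all other corridors whose lining meets $D$, except those in the witness.
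\end{itemize}

We claim that the result lies in $\Pi_c$. The corridor $c$ is now sealed. The permits of the witness supported outside $\sigma$ survive, because off $\gamma$ we have only added walls. Together with $c$, which costs the same as $b_n$, they form a witness with path $\gamma$.

Suppose that $A^-$ has a witness after the modification. Its path avoids $v$ and $D\setminus\sigma$. It then avoids $\sigma\setminus\{v\}$ too, since that set has only one remaining exit. Each of its permits was already a permit before the modification, by (ii). So $A^-$ held originally, a contradiction. This proves the claim.

We now compare probabilities for fixed $(c,c')$. Let $L$ be the a.s.\ finite set of lucky corridors whose lining meets $D$ and whose interior does not. Step (ii) only shrinks $L$, and $\PP(L\supset L_0)\leq\PP(L=L_0)/\PP(L=\emptyset)$ for every finite $L_0$. The probability that $L=\emptyset$ and that all values prescribed in (i) occur is at least $C^{-|\sigma|}$. Here $C\geq1$ depends only on $\Delta$ and $p$, because $\kappa\leq1/2$ and $\eta\leq1/(2\Delta)$. Moreover, $c'$ was lucky before step (i). Thus the part of $\Pi$ corresponding to $(c,c')$ has probability at most $C^{k+|c'|}\eta^{|c'|}\PP(\Pi_c)$. Summing over $c$ and $c'$,
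\[
\PP(\Pi)\leq\Delta^{k+1}C^k\Big(1+\sum_{\ell\geq1}\ell\Delta^{\ell+1}(C\eta)^\ell\Big)\max_c\PP(\Pi_c).
\]
Fix $\eta$ so small that the bracket is at most $2$, and put $\kappa=\eta p(1-2p)/(2\Delta^2C)$. The lemma follows from \eqref{eq:gain}.
\end{proof}

Two distinct corridors \emph{conflict} if the interior of one meets the interior or the lining of the other. A selected corridor is \emph{retained} if it conflicts with no selected corridor of equal or greater length. It is \emph{active} if it is retained and sealed. Retained corridors never conflict with each other.

\begin{lemma}\label{lem:active}
For every $m$, the following holds with probability at least $\frac34\PP(A_0)$. There is a finite induced path from $o$ to a vertex at distance at least $m$, together with subpaths that are active lucky corridors of total cost at most $1/4$, whose interiors cover all non-open vertices of the path other than its endpoints.
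\end{lemma}

\begin{proof}
On $A_n$, stop $\gamma$ at its first vertex which is at distance at least $m$ from $o$ and is not interior to a corridor of the witness. With probability tending to $1$ as $n\to\infty$, no ticket $b_i$ with $i>n$ is present within distance $m$ of $o$. So, by Lemma~\ref{lem:replace}, the statement holds with probability at least $\PP(A_0)$ if we only ask the corridors to be sealed and lucky, with disjoint interiors. Such corridors do not conflict with each other, since they lie on one induced path.

Condition on the states, and enumerate the finite families of corridors that would serve in this weaker statement if they were lucky. Condition further on $\mathcal U$ being the first family whose members are all lucky. This conditions the labels outside $\mathcal U$ on an increasing event. By Harris' inequality, each $c'\notin\mathcal U$ is then selected with probability at most $\eta^{|c'|}$. By \eqref{eq:eta}, some member of $\mathcal U$ fails to be retained with probability at most $\sum_{c\in\mathcal U}\mu^{|c|}\leq1/4$.
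\end{proof}

\subsection{End of the proof}

\emph{The case $p=p_c$.} Reveal the selected corridors, and then the set of walls outside the interiors of retained corridors. This determines which corridors are active. Reveal also the walls in the interiors of the retained corridors that are not active. Call all this information $\mathcal E$.

Form a graph $G'$ by deleting the revealed walls other than $o$, and contracting the interior of each active corridor to a single vertex. The other vertices of $G'$, apart from $o$, are called \emph{ordinary}. The lining of an active corridor has been deleted, so its interior can be entered and left only at the two ends. Hence every path from $o$ in $G'$ lifts to a path in $G$ that runs through the whole interior of each contracted vertex it visits.

Give an ordinary vertex weight $0$ if it is open, and $\infty$ otherwise. Give a contracted corridor of length $k$ weight $0$ if its interior is open, weight $\mu^k$ if this fails but the corridor is lucky, and weight $\infty$ otherwise. With probability at least $\frac34\PP(A_0)$, the event of Lemma~\ref{lem:active} occurs for infinitely many $m$. The paths it provides project to $G'$, and have weight at most $1/4$ once their last two vertices are dropped. So with at least that probability, $G'$ contains paths of weight at most $1/4$ from $o$ to every distance.

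Given $\mathcal E$, the weights are independent, and we may generate them from independent uniform variables $U_a$. An ordinary vertex $a$ has weight $0$ when $U_a\leq1/2$. A contracted one has weight $0$ when $U_a\leq p^k$, and weight $\mu^k$ when $p^k<U_a\leq p^k+(1-p^k)r_k$.

Fix $n$ and run Dijkstra's algorithm from $o$ in the ball of radius $n$ of $G'$. When a vertex is settled, it becomes the parent of each neighbour $a$ not yet inspected, and only then is $U_a$ inspected. The next vertex settled is an inspected one whose tree path has least finite weight. Tree paths have minimal weight, because the weights sit on vertices.

Let $\xi$ have law $\nu_\mu$, independently of all this. We construct the colours during the algorithm. We aim for the following conditional law given $\mathcal E$: the revealed walls have colour $0$, the ordinary vertices are fair coins, and the vertices of active interiors are Bernoulli$(p)$, all independently. This is the conditional law of the indicator of the open vertices, so averaging over $\mathcal E$ gives $\PP_p$. (The colour of $o$ is irrelevant.)

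When $a$ receives its parent, the lifted tree path prescribes a string of digits of $\xi$ for $a$. Let $q_a$ be the probability of that string under the above law. If $U_a\leq q_a$, colour $a$ with that string. Otherwise, sample its colours conditionally on being different from it. Colour the uninspected vertices independently at the end. Each string is fixed before $U_a$ is inspected, so the colouring has law $\PP_p$ for every $\xi$.

With probability at least $\frac34\PP(A_0)$, some tree path of weight at most $1/4$ reaches distance $n$. Choose one as a function of $\mathcal E$ and $(U_a)$, so that it is independent of $\xi$. Its vertices of weight $0$ carry the prescribed digits. A vertex of weight $\mu^k$ has $U_a\leq p^k+r_k$. It therefore carries the prescribed digits unless all $k$ of them equal $1$, which has $\nu_\mu$-probability $\mu^k$. By a union bound, $\xi_1,\dots,\xi_n$ is read from $o$ with probability at least $\frac9{16}\PP(A_0)$. Letting $n\to\infty$ and using Lemma~\ref{lem:01} settles the case $p=p_c$.

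\medskip
\emph{Other values of $p$.} The case $p=1-p_c$ is symmetric, and the case $p_c<p<1-p_c$ follows from Wierman's coupling. For the converse we may assume $p<p_c$, and we use a Peierls argument, as suggested in \cite{HLNS}. The $1$-cluster $\mathcal C_v$ of $v$ has finite expected size \cite{AV}. Choose $L$ with $\max_v\EE\big[|\mathcal C_v|;\,|\mathcal C_v|\geq L\big]\leq1/(2\Delta)$, and cut $\xi$ into pieces of length $L$. Suppose that $n_1$ of the first $n$ pieces consist of $1$s. Sum over the endpoints of the subpaths reading these pieces, and over all vertices of the other subpaths. By the BK inequality, the $n$ pieces are read from a given vertex with probability at most $2^{-n_1}\Delta^{L(n-n_1)}$. Since $n_1/n\to\mu^L$ almost surely, this tends to $0$ when $\mu$ is close to $1$. Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:planar}}

At $p=1/2$ there are no walls, and neither digit has an advantage. We use instead the following observation. A vertex that can be approached at two times carrying different digits can be crossed, whatever its colour.

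\subsection{Preliminaries}

We refer to the two models as the \emph{Voronoi case} and the \emph{lattice case}. In both, $G$ is a triangulation of the plane; in the Voronoi case its vertices are the Poisson points. We write $N^r[I]$ for the set of vertices within graph distance $r$ of $I$, and $\partial K=N^1[K]\setminus K$. Let $\mathbb D_j$ be the disc of radius $2^{j+4}$ around the origin.

\begin{lemma}\label{lem:geom}
Almost surely, for all large $j$:
\begin{itemize}
\item[(a)] all edges and Voronoi cells meeting $\mathbb D_{j+1}$ have diameter at most $j^{0.6}$;
\item[(b)] each disc of radius $5j$ centred in $\mathbb D_j$ contains at most $j^3$ vertices;
\item[(c)] $|N^3[I]|=o(j)$, uniformly over connected sets $I$ of at most $2j^{0.1}$ vertices that meet $\mathbb D_j$.
\end{itemize}
\end{lemma}

\begin{proof}
In the lattice case these bounds are deterministic. In the Voronoi case, (a) and (b) follow from Poisson tail bounds and the Borel--Cantelli lemma.

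For (c), note that by (a) the set $N^3[I]$ lies within distance $j/2$ of one of $O(4^j)$ points of $\ZZ^2$. Let $B$ be the disc of radius $j$ around such a point, and fix $\theta>0$. Some union of at most $j^{0.95}$ unit grid squares in $B$ contains $\theta j$ Poisson points with probability at most
\[
e^{O(j^{0.95}\log j)}\big(ej^{-0.05}/\theta\big)^{\theta j}\leq e^{-10j}.
\]
It is thus enough to cover $N^3[I]$ by $O(j^{0.9})$ unit squares.

Put $(r_1,r_2,r_3)=(j^{0.3},j^{0.2},j^{0.1})$, let $r$ be one of these, and tile the plane by squares of side $r/2$. The probability that $n$ of the tiles meeting $B$ are empty is at most $(j^3e^{-r^2/4})^n$. So $O(j/r^2)$ of them are empty, except with probability $e^{-10j}$.

An endpoint of an edge longer than $2r$ lies on the boundary of an empty open disc of radius $r$, and the centre of that disc lies in an empty tile. The endpoint then lies on the boundary of the union of all empty $r$-discs centred in this tile. That boundary is a curve of length $O(r)$, being a Lipschitz graph in polar coordinates around the centre of the tile. Hence, for $1\leq\rho\leq r$, the $\rho$-neighbourhood of all such endpoints in $N^3[I]$ is covered by $O(j\rho/r)$ unit squares.

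Now follow a path of at most three edges from $I$. If $i$ is the last index for which the $i$-th edge is longer than $2r_i$, the path ends within distance $O(r_ij^{-0.1})$ of an endpoint of that edge. If there is no such index, it ends within distance $O(r_1)$ of $I$. Altogether $O(j^{0.9})$ unit squares suffice.
\end{proof}

\begin{lemma}\label{lem:lengths}
There is $c_0>0$ with the following property. Let $H$ be a graph in which every edge lies in a triangle. If two vertices are joined by a path with $\ell$ edges, then they are joined by paths of at least $c_0\ell^{1/8}$ different lengths.
\end{lemma}

\begin{proof}
For each edge of the given path $P$, choose an \emph{apex} completing it to a triangle. If one vertex is the apex of $\sqrt\ell$ edges, shortcuts through it give at least a constant times $\sqrt\ell$ different lengths. Otherwise there are at least $\sqrt\ell$ distinct apexes. If half of them are off $P$, insert them into $P$ one after another.

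In the remaining case $P$ has $n\geq\sqrt\ell/4$ chords, since every apex on $P$ is an endpoint of a chord. Regard the chords as open intervals of $P$. If they have $\sqrt n$ different spans, use them one at a time. If not, $\sqrt n$ of them have the same span. Among these, $n^{1/4}$ are pairwise disjoint or $n^{1/4}$ pairwise overlap. Disjoint chords can be used cumulatively. Overlapping chords $(a_i,b_i)$ of equal span satisfy $a_1<a_2<\dots<b_1<b_2<\cdots$. For $i\geq2$, follow $P$ to $a_1$, cross to $b_1$, go backwards to $a_i$, cross to $b_i$, and finish along $P$. The length of this path is strictly decreasing in $i$.
\end{proof}

Give the vertices independent \emph{states} $\zeta_v$, open or closed with probability $1/2$ each. In the Voronoi case we condition on the tessellation and put $X_v=\zeta_v$. In the lattice case $X_v$ consists of $\zeta_v$ and the diagonal of the face with lower left corner $v$. Consider horizontal crossings of $Q_j$ and vertical crossings of $Q_j'$, where
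\[
Q_j=[2^j,2^{j+2}]\times[2^j,2^{j+1}],\qquad Q_j'=[2^{j+1},2^{j+2}]\times[2^j,2^{j+2}].
\]
In the Voronoi case, a crossing is a path of cells containing a curve that crosses the rectangle. Crossings of consecutive rectangles in the list $Q_j,Q'_j,Q_{j+1},\dots$ intersect or are adjacent.

We need two known Russo--Seymour--Welsh estimates.
\begin{itemize}
\item In the lattice case, consider a lengthwise open crossing of an $8n\times n$ rectangle, and an open circuit between concentric squares of sides $4n$ and $6n$. Both have probability bounded below uniformly in $n$ \cite[Corollaries 1 and 2]{R}.
\item In the Voronoi case, for all $\rho,b>0$ there is $c>0$ such that the following holds with probability at least $1-R^{-b}$. Given the tessellation, a fixed $\rho R\times R$ rectangle is crossed with probability at least $c$. See \cite[Theorem 1.4 and the paragraph after it]{AGMT}, and also \cite{V}.
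\end{itemize}
Consequently there are $c_1,\alpha>0$ such that, for all large $j$:
\begin{itemize}
\item[(R1)] each of $Q_j$ and $Q'_j$ has an open crossing with probability at least $c_1$;
\item[(R2)] around any point of $\mathbb D_j$, an open path joins distance $j$ to distance $2^{j/2}$ with probability at most $e^{-\alpha j}$.
\end{itemize}
As usual, (R2) comes from closed circuits in order $j$ independent annuli. In the Voronoi case both statements hold for almost every tessellation. To see this, take $b$ large and apply Borel--Cantelli to the $e^{O(j)}$ rectangles involved, whose sides may be taken larger than $2^{j/4}$. The annuli are independent by Lemma~\ref{lem:geom}(a).

\subsection{Construction of an admissible path}

Let $o$ be a vertex closest to the origin, and let $j_0$ be large. Let $\Lambda_j$ be the set of vertices in $Q_j\cup Q_j'$ or, in the Voronoi case, of those whose cells meet this set. For $j\geq j_0$ and $v\in\Lambda_j$, declare $(v,j)$ a \emph{candidate} with probability $j^{-4}$, independently of everything else. A candidate with no other candidate within Euclidean distance $2j$ is an \emph{anchor of type $j$}. Each anchor of type $j$ is independently declared \emph{wild} with probability $e^{-\beta j}$, where $\beta=\frac15\min(\alpha,\frac13)$.

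We attach three sets to an anchor $v$ of type $j$.
\begin{itemize}
\item Its \emph{core} is $\{v\}$ in the Voronoi case, and the $3\times3$ block of vertices centred at $v$ in the lattice case.
\item The set $I_v$ is a geodesic of $G$ with $\lfloor j^{0.1}\rfloor$ edges starting at $v$, to which we add $N^1[v]$ in the lattice case. Thus $N^1[I_v]$ contains the core.
\item Its \emph{region} is $F_v=N^3[I_v]$.
\end{itemize}
By Lemma~\ref{lem:geom}, $|F_v|=o(j)$ and $F_v$ lies within distance $j/2$ of $v$. For large $j_0$, the regions are therefore disjoint, avoid $o$, and satisfy $|F_v|\leq j$.

A step of a path into a closed vertex is \emph{special of type $j$} if that vertex lies in the core of a wild anchor of type $j$. A path is \emph{admissible} if all its steps into closed vertices are special, their types are non-decreasing, and at most $j^3$ of them have type $j$.

\begin{lemma}\label{lem:wild}
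For large $j_0$, there is an infinite admissible path from $o$ with positive probability.
\end{lemma}

\begin{proof}
Let $\cW$ be the set of wild anchors of type $j$. Candidates near $\Lambda_j$ have types within $3$ of $j$. So by Lemma~\ref{lem:geom}(b), each $v\in\Lambda_j$ lies in $\cW$ with probability at least $\frac12j^{-4}e^{-\beta j}$. These events are independent for vertices more than $4j$ apart, and any $J\subset\Lambda_j$ contains $|J|/j^3$ such vertices. Hence $\PP(J\cap\cW=\emptyset)\leq e^{-\varepsilon|J|}$ with $\varepsilon=\frac12j^{-7}e^{-\beta j}$.

Let $A$ be the event that $Q_j$ has an open crossing; $Q'_j$ is treated in the same way. To determine $A$, explore the open clusters in $Q_j$ that meet a uniformly chosen vertical line with integer abscissa. By (R2), each $X_v$ is queried with probability $O(2^{-j/2})+e^{-\alpha j}\leq e^{-4\beta j}$. By (R1), Lemma~\ref{lem:SS} and Chebyshev's inequality, $Y\geq c_1/2$ except with probability $O(e^{-\beta j})$.

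Condition on $\cW$ and on the variables outside it, and apply Lemma~\ref{lem:moves} with $s=0$. The directed edges are the possible steps of a crossing, with an extra source vertex attached to the left side. An edge has length $0$ if it is present in $G$ and its head is open, and length $\infty$ otherwise. The block of $v\in\cW$ consists of the edges whose length depends on $X_v$. These blocks are disjoint, and a jump can be replaced by steps inside the rectangle into vertices of the core of $v$. By Markov's inequality, $j^2$ moves suffice except with probability $O(j^{-2})$. In that case there is a crossing with at most $9j^2$ closed vertices, all in cores of wild anchors of type $j$.

For large $j_0$, all the rectangles with $j\geq j_0$ have such crossings with probability at least $1/2$. Following them in turn and erasing loops gives an infinite admissible path. Opening a fixed finite set of vertices joins it to $o$.
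\end{proof}

\subsection{Construction of outlets}

Put $M_j=\lceil j^{0.01}\rceil$.

\begin{definition}
An \emph{outlet} at an anchor $v$ of type $j$ is a triple $(x,K,z)$, where $K\subset N^2[I_v]$ is connected and $x\neq z$ lie in $\partial K$, which admits $M_j$ routes whose lengths differ pairwise by at least $2$. Here a \emph{route} is a path $x=a_0,a_1,\dots,a_t=z$ with $a_1,\dots,a_{t-1}\in K$, together with an index $h\leq t-3$ such that $a_h$ is adjacent to $a_{t-1}$. The outlet is \emph{sealed} if $K\cup\{x\}$ is open and $\partial K\setminus\{x\}$ is closed.
\end{definition}

For each outlet fix such routes, indexed by $\ZZ/M_j\ZZ$. At each anchor choose one outlet uniformly at random, if any exists, and declare it \emph{lucky} with probability $1/M_j$. To \emph{convert} an anchor means to change the definition of its special steps. After conversion, they are the steps from $K$ to $z$, provided that the chosen outlet is sealed and lucky.

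\begin{lemma}\label{lem:convert}
For large $j_0$, after all anchors are converted there is still an infinite admissible path from $o$ with positive probability.
\end{lemma}

\begin{proof}
Condition on $G$ and on the anchors, and convert the anchors one at a time. We show that no conversion decreases the probability. This suffices by K\"onig's lemma, since admissible paths of a given length involve only finitely many anchors.

Let $v$ be the anchor to be converted, of type $j$. Fix the states outside $F_v$ and the data of the other anchors. We may assume that, for some states $\zeta$ on $F_v$, there is an infinite admissible path $\gamma$ from $o$ when $v$ is wild, and none when it is not. Otherwise the conversion loses nothing. We will construct new states on $F_v$ and an outlet such that an infinite admissible path exists if that outlet is chosen and lucky, but none exists without special steps at $v$. The conversion then gains at least
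\[
2^{-|F_v|}\cdot2^{-|F_v|}|F_v|^{-2}\cdot M_j^{-1}=e^{-o(j)},
\]
while it loses at most $e^{-\beta j}$.

Let $H$ be the union of the triangular faces incident to $I_v$. It is a $2$-connected graph with vertex set $K=N^1[I_v]$, and $\gamma$ visits $K$. Let $x$ and $z$ be the first and last vertices of $\gamma$ in $\partial K$. Let $\gamma^-$ be the part of $\gamma$ up to $x$, and $\gamma^+$ the part from $z$ on. These two paths are disjoint and avoid $K$. We first arrange that $x$ and $z$ have distinct neighbours in $K$.

If they do not, then a single vertex $y\in K$ is adjacent to $\gamma^-\cup\gamma^+$. Take an edge $yu$ of $H$. Starting at $u$, walk in each direction around the cycle of neighbours of $y$, and stop at the first vertex adjacent to $\gamma^-\cup\gamma^+$. Call the two stopping points $y'$ and $y''$. The walks avoid $\gamma^-\cup\gamma^+$, and the cycle contains $x$, so $y'\neq y''$. Suppose that each of $y',y''$ is adjacent to both $\gamma^-$ and $\gamma^+$. Then $y,y',y''$ are all adjacent to three disjoint connected sets: $\gamma^-$, $\gamma^+$, and the arc through $u$ strictly between $y'$ and $y''$. This is a $K_{3,3}$ minor, which contradicts planarity.

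So we may assume that $y'$ is adjacent to only one of the two paths. Add to $H$ the faces at $y$ along the walk from $u$ to $y'$, and enlarge $K$ accordingly. If $y'$ is adjacent to $\gamma^-$, replace $x$ by its first neighbour on $\gamma^-$. Otherwise, replace $z$ by its last neighbour on $\gamma^+$.

In all cases, $H$ is now a $2$-connected union of triangles with vertex set $K\subset N^2[I_v]$. The first and last vertices $x,z$ of $\gamma$ in $\partial K$ have distinct neighbours $x^*,z^*\in K$. One end of the geodesic in $I_v$ is at graph distance at least $\lfloor j^{0.1}\rfloor/2$ from $x^*$, and by $2$-connectivity some path from $x^*$ to $z^*$ in $H$ visits it. By Lemma~\ref{lem:lengths}, the paths from $x^*$ to $z^*$ in $H$ have at least a constant times $j^{1/80}$ different lengths. For each of them, take an apex of its last edge, and insert it before $z^*$ unless it is already on the path. The path then has a chord ending at $z^*$, and adding $x$ and $z$ makes it a route. Since $1/80>0.01$, the triple $(x,K,z)$ is an outlet.

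The vertex $x$ is open in $\zeta$, because it lies on $\gamma$ and in $F_v$ but outside the core. Make $K$ open and $\partial K\setminus\{x\}$ closed. If the outlet is chosen and lucky, follow $\gamma$ to $x$, pass through $K$ to $z$, and continue along $\gamma$. This path is admissible, since the discarded part of $\gamma$ contained a special step of type $j$. Without special steps at $v$, the set $K$ is a dead end. An infinite admissible path would then avoid all modified vertices, and so would have been admissible in $\zeta$. Hence there is none.
\end{proof}

\subsection{End of the proof}

Fix $\mu\in(0,1)$ and put $\lambda=\min(\mu,1-\mu)$. A route with parameters $t,h$ is \emph{good at time $\tau$} if
\[
\xi_{\tau+t-1}=\xi_{\tau+h+1}\qquad\text{and}\qquad\xi_{\tau+t}\neq\xi_{\tau+h+2}.
\]
Suppose that $x$ is reached at time $\tau$, and that $a_1,\dots,a_{t-1}$ carry the colours $\xi_{\tau+1},\dots,\xi_{\tau+t-1}$. If the route is good, then whatever the colour of $z$, either the route or its shortcut $a_0,\dots,a_h,a_{t-1},z$ continues to read $\xi$. Examining the routes in order of increasing length gives
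\begin{equation}\label{eq:bad}
\nu_\mu(\text{a given outlet of type $j$ has no good route at time $\tau$})\leq(1-\lambda^2)^{M_j}.
\end{equation}

Condition on $G$, the anchors and the chosen outlets. Let $\xi$ have law $\nu_\mu$, and give each chosen outlet $g$ a uniform route index $i_g$, all independently of each other and of $\zeta$. We construct the colours by an exploration in which every \emph{reached} vertex $u$ has a time $\tau(u)$. Initially only $o$ is reached, and $\tau(o)=0$.

To \emph{test} a vertex $u'\neq o$ from a reached neighbour $u$ means the following. If $u'$ is open, give it the colour $\xi_{\tau(u)+1}$ and declare it reached, with parent $u$ and time $\tau(u)+1$. If it is closed, give it the opposite colour. Once the vertex $x$ of an outlet $g=(x,K,z)$ is reached, let $i_g^*$ be the index of its shortest route that is good at time $\tau(x)$, or $0$ if there is none. Fix an enumeration of $V$, and repeatedly apply the first of the following rules that is applicable.
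\begin{itemize}
\item[(1)] If the vertex $x$ of an outlet $g$ has just been reached and no vertex of $K$ has been tested, test the vertices $a_1,\dots,a_{t-1}$ of route $i_g$ in turn, each from the previous one. Stop at the first closed vertex.
\item[(2)] Test the first untested vertex that has a reached neighbour, from the first such neighbour.
\item[(3)] Play the next \emph{round}. There are $j^3$ consecutive rounds of type $j$, for $j=j_0,j_0+1,\dots$ In a round of type $j$, consider each sealed outlet of that type with $x$ reached, $z$ not reached, and $i_g=i_g^*$. Declare $z$ reached, with parent $x$. If route $i_g$ is good, let $\tau(z)$ be $\tau(x)+t$ or $\tau(x)+h+2$, whichever carries the colour of $z$. Otherwise put $\tau(z)=\tau(x)$.
\end{itemize}
Colour the vertices that are never tested independently. When rule (3) is applied, the tested states already show whether an outlet with $x$ reached is sealed. So in each test, the digit is chosen before the state is examined. The colouring therefore has law $\PP_{1/2}$ for every $\xi$.

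We next extract from the exploration a tree that is independent of $\xi$. Put $\iota_g=i_g-i_g^*$ if $g$ is sealed and its vertex $x$ is ever reached, and $\iota_g=i_g$ otherwise. For fixed $\xi$ and $\zeta$, the shift $i^*_g$ is determined before $i_g$ is first used. Hence the $\iota_g$ are independent and uniform, and $(\zeta,\iota)$ is independent of $\xi$. We may thus identify the lucky outlets of Lemma~\ref{lem:convert} with those having $\iota_g=0$.

Let $\mathcal T$ be the tree of reached vertices, with the sets $K$ of sealed outlets removed. Such a set $K$ is a dead end entered only through $x$. The order in which it is explored has no effect on the relative order of the tests outside $K\cup(\partial K\setminus\{x\})$. For an unsealed outlet $i_g=\iota_g$, and for a sealed one the condition in rule (3) reads $\iota_g=0$. It follows that \emph{$\mathcal T$ is a function of $(\zeta,\iota)$ alone}.

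If an infinite admissible path starts at $o$, then $\mathcal T$ is infinite. This is clear if rules (1) and (2) go on forever. Otherwise, by induction, the end of the $n$-th special step of type $j$ is reached by the $n$-th round of type $j$. So by Lemma~\ref{lem:convert}, with positive probability $\mathcal T$ contains a ray from $o$. Choose one as a function of $(\zeta,\iota)$.

The ray crosses outlets in order of non-decreasing type, with at most $j^3$ of type $j$. Each outlet of type at most $j$ advances the time by an amount in $[0,j]$, and every other edge advances it by exactly $1$. Hence the time at which the ray enters a given outlet of type $j$ lies in a set of at most $j^5+1$ integers determined by $(\zeta,\iota)$. By \eqref{eq:bad}, the conditional probability that some outlet on the ray has no good route at its entrance time is at most
\[
\sum_{j\geq j_0}j^3(j^5+1)(1-\lambda^2)^{M_j},
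\]
which is less than $1/2$ for large $j_0$.

Outside this event, the route $i_g=i_g^*$ is good for every outlet on the ray. Since the outlet is sealed, rule (1) has coloured this route according to $\xi$. Replace each edge of the ray from $x$ to $z$ by the route or its shortcut, as appropriate. The result is a self-avoiding path that reads $\xi$. Thus $\xi$ can be embedded with positive probability, and Lemma~\ref{lem:01} completes the proof of Theorem~\ref{thm:planar}. \qed

\end{document}
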